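\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ul}{\underline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Guan's theorem]
{A Short Proof of Guan's Theorem on the Dirichlet Problem for Fully
Nonlinear Elliptic Equations on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Guan proved that the Dirichlet problem for a concave elliptic equation
$f(\lambda(\nabla^2u+\chi))=\psi$ on a compact Riemannian manifold with
boundary is classically solvable whenever it has an admissible subsolution,
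provided that $f$ satisfies a growth condition or the sectional curvature is
nonnegative. We give a short proof which needs neither proviso. The
subsolution is first made strict, and each {\em a priori} estimate then follows
directly from the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\bM^n,g)$ is a compact connected Riemannian manifold, $n\ge2$,
with interior $M$ and smooth nonempty boundary $\partial M$, and $\chi$ is a
smooth symmetric $(0,2)$ tensor on $\bM$. We consider the Dirichlet problem
\begin{equation}\label{DP}
 f(\lambda(\nabla^2u+\chi))=\psi\ \text{ in }\bM,
 \qquad u=\varphi\ \text{ on }\partial M,
\end{equation}
where $\lambda(\cdot)$ lists the eigenvalues with respect to $g$.

The setting is that of Caffarelli-Nirenberg-Spruck~\cite{CNS3}. The function
$f$ is smooth and symmetric on an open, convex, symmetric cone
$\Gamma\ne\R^n$, which has its vertex at the origin and contains the positive
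cone. Three conditions are imposed:
\begin{enumerate}
\item[{\bf(a)}] {\em ellipticity}: $f_i=\partial f/\partial\lambda_i>0$ in
$\Gamma$ for $1\le i\le n$;
\item[{\bf(b)}] {\em concavity}: $f$ is concave in $\Gamma$;
\item[{\bf(c)}] {\em nondegeneracy}: $\inf_M\psi>\sup_{\partial\Gamma}f
:=\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda)$.
\end{enumerate}
We write $F(B)=f(\lambda(B))$, and $\cA$ for the set of symmetric matrices, or
tensors, $B$ with $\lambda(B)\in\Gamma$. A function $u\in C^2(\bM)$ is
{\em admissible} if $\nabla^2u+\chi\in\cA$ everywhere in $\bM$.

In Euclidean domains, problem~\eqref{DP} was solved in~\cite{CNS3} and by
Trudinger~\cite{T} under a curvature condition on the boundary and further
hypotheses on $f$. Equations on manifolds were studied by Li~\cite{Li},
Urbas~\cite{U} and Guan~\cite{G14}. The use of a subsolution in place of
conditions on the boundary goes back to Hoffman-Rosenberg-Spruck~\cite{HRS} and
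Guan-Spruck~\cite{GSp}. Guan~\cite{G} proved that an admissible subsolution
suffices for solvability if either the sectional curvature is nonnegative, or
\begin{equation}\label{growth}
 \sum f_i\lambda_i\ge-\omega(|\lambda^-|)\sum f_i
 \quad\text{on }\{\inf\psi\le f\le\sup\psi\}
\end{equation}
for a positive nondecreasing function $\omega$ with $\omega(t)=o(t)$ as
$t\to\infty$. He expected \eqref{growth} to be unnecessary. Our purpose is to
give a short proof of his theorem, and this proof uses neither assumption.

\begin{theorem}\label{main}
Let $k\ge2$, $0<\alpha<1$, $\psi\in C^{k,\alpha}(\bM)$ and
$\varphi\in C^{k+2,\alpha}(\partial M)$. Assume {\bf(a)}--{\bf(c)}, and that some
admissible $\ul u\in C^2(\bM)$ satisfies
\begin{equation}\label{sub}
 F(\nabla^2\ul u+\chi)\ge\psi\ \text{ in }\bM,
 \qquad \ul u=\varphi\ \text{ on }\partial M.
\end{equation}
Then \eqref{DP} has exactly one admissible solution $u$, and
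$u\in C^{k+2,\alpha}(\bM)$. It is smooth on $\bM$ when $\psi$ and $\varphi$ are
smooth.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains both cases of \cite[Theorem 1.1]{G}. For smooth
data, Yuan~\cite{Y} recently dispensed with \eqref{growth} for the equations he
calls type~2, and also when
$f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+t)\to+\infty$ as $t\to+\infty$ for
all $\lambda\in\Gamma$. In the latter case he uses an approximation of the
equation and a blow-up argument. We have not found the general statement in the
literature.
\end{remark}

The proof rests on three estimates. We state them in the normalized situation
where $\varphi=0$ and the zero function is a {\em strict} subsolution: for some
$\ve>0$,
\begin{equation}\label{strict}
 \chi-\ve g\in\cA,\qquad F(\chi-\ve g)\ge\psi+\ve\quad\text{in }\bM.
\end{equation}
Here $\chi$ and $\psi$ need only be $C^2$. A constant is called {\em uniform} if
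it depends only on $(\bM,g)$, $f$, $\chi$, $\ve$, a bound for
$|\psi|_{C^2(\bM)}$, and a number $\psi_*$ with
$\sup_{\partial\Gamma}f<\psi_*\le\psi$.

\begin{theorem}\label{est}
Assume {\bf(a)}--{\bf(c)} and \eqref{strict}, and let $u\in C^4(\bM)$ be an
admissible solution of \eqref{DP} with $\varphi=0$. Then
\begin{enumerate}
\item[{\bf(i)}] $\max_{\bM}|\nabla^2u|\le C_1(1+\max_{\partial M}|\nabla^2u|)$;
\item[{\bf(ii)}] $\max_{\partial M}|\nabla^2u|\le C_2$;
\item[{\bf(iii)}] $\max_{\bM}|\nabla u|\le C_3(1+\max_{\bM}|\nabla v|)$ for every
admissible $v$ such that
\[ F(\nabla^2v+\chi)\ge\psi,\qquad 0\le u-v\le\delta\quad\text{in }\bM. \]
\end{enumerate}
The constants $\delta>0$ and $C_3$ are uniform, while $C_1$ and $C_2$ depend in
addition on a bound for $\max_{\bM}|\nabla u|$.
\end{theorem}

The normalization can always be achieved, by the following elementary lemma.

\begin{lemma}\label{lem-strict}
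Under the hypotheses of Theorem~\ref{main}, the subsolution can be chosen so that
$\ul u\in C^{k+2,\alpha}(\bM)$ and $F(\nabla^2\ul u+\chi)>\psi$ in $\bM$.
\end{lemma}

We now compare the argument with earlier ones. In~\cite{G}, every estimate is
divided into two cases, according to whether the level sets of $f$ have nearly
the same normal at the solution and at the subsolution. It is well known that a
strict subsolution makes such a division unnecessary, and
Lemma~\ref{lem-strict} shows that one is always available. What remains of (i)
is the argument of Urbas~\cite{U}, as adapted in~\cite{G14}.

For (ii) we use a barrier containing the square of the tangential gradient, a
device of Ivochkina~\cite{I} which also appears in~\cite{G14,G}. The algebraic
inequalities that accompany it in~\cite{G14,G} are replaced by the remark that
the matrix $F^{ij}(\nabla_{jl}u+\chi_{jl})$ is symmetric. The double normal
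derivative is estimated at an extremal boundary point, as in~\cite{CNS1,T}.
Our extremal quantity is a finite number, so we need neither the limit of $f$ as
one eigenvalue tends to infinity nor any asymptotics of eigenvalues.

The principle behind (iii) is due to Guo-Song~\cite{GS}, who treat closed
Hermitian manifolds under additional conditions on $f$. They bound the gradient
of a solution by comparing it with a fixed function which is close to it in
$C^0$, and they find that function by a stability estimate based on auxiliary
Monge-Amp\`ere equations. We use a different test function. Moreover, for the
Dirichlet problem no stability theory is needed: by the comparison principle, an
earlier solution on the continuity path serves as $v$.

Sections~\ref{S2}, \ref{S3} and \ref{S4} prove (i), (ii) and (iii) respectively.
Section~\ref{S4} also contains the proofs of Theorem~\ref{main} and
Lemma~\ref{lem-strict}. From the literature we use only linear elliptic theory,
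the Evans-Krylov theorem, and the properties of $F$ recalled next.

\section{Global bounds for second derivatives}\label{S2}

Components are taken in orthonormal frames, and $F^{ij}$, $F^{ij,lm}$ are the
first and second derivatives of $F$. The following facts are standard; see
\cite{CNS3,B,A}. The set $\cA$ is open and convex, it is preserved by adding
nonnegative matrices, and $\tr B>0$ for $B\in\cA$. The function $F$ is smooth and
concave on $\cA$, and the matrix $\{F^{ij}(B)\}$ is positive definite and commutes
with $B$. If $B$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_n$, then
$F^{ij}=f_i\delta_{ij}$, $f_1\le\dots\le f_n$, and for symmetric $H$
\[ F^{ij,lm}H_{ij}H_{lm}=\sum_{i,j}f_{ij}H_{ii}H_{jj}
   +\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}H_{ij}^2, \]
the quotients being extended by continuity. In particular
\begin{equation}\label{conc}
 -F^{ij,lm}H_{ij}H_{lm}\ge
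 2\sum_{\lambda_i<\lambda_1}\frac{f_i-f_1}{\lambda_1-\lambda_i}H_{1i}^2.
\end{equation}
Finally, since $\psi_*>\sup_{\partial\Gamma}f$,
\begin{equation}\label{closed}
 \{B\in\cA:F(B)\ge\psi_*\}\ \text{ is a closed set of symmetric matrices.}
\end{equation}

For admissible $u$ we put
\[ U=\nabla^2u+\chi,\qquad L=F^{ij}(U)\nabla_{ij},\qquad
   \cF=1+\sum F^{ii}(U). \]
If $v$ is admissible and $F(\nabla^2v+\chi)\ge F(U)$, then $L(u-v)\le0$ by
concavity. Hence $u\ge v$ in $\bM$ provided that $u\ge v$ on $\partial M$. This is
the {\em comparison principle}.

Now let $u$ be as in Theorem~\ref{est}. We record three consequences of the
hypotheses. First, if $B\in\cA$ and $F(B)=\psi(x)$, then the tangent plane of $F$
at $B$ lies above $F$ at $\chi(x)-\ve g$, so \eqref{strict} gives
\begin{equation}\label{key0}
 F^{ij}(B)\,(\chi_{ij}(x)-B_{ij})\ge\ve\Big(1+\sum F^{ii}(B)\Big).
\end{equation}
For $B=U$ this reads
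\begin{equation}\label{key}
 -Lu\ge\ve\cF.
\end{equation}
Second, let $h$ solve $\Delta h=-\tr\chi$ with $h=0$ on $\partial M$. By
\eqref{key} and $\tr U>0$,
\begin{equation}\label{C0}
 0\le u\le h\ \text{ in }\bM,\quad\text{and hence}\quad
 |\nabla u|\le C\ \text{ on }\partial M.
\end{equation}
Third, $F^{ij}\nabla_lU_{ij}=\nabla_l\psi$ and the Ricci identity give
$|F^{ij}\nabla_i\nabla_j\nabla_lu|\le C(1+|\nabla u|)\cF$, so that
\begin{equation}\label{bochner}
 \tfrac12L|\nabla u|^2\ge F^{ij}\nabla_{il}u\nabla_{jl}u-C(1+|\nabla u|^2)\cF.
\end{equation}
These constants $C$ are uniform. In the rest of this section and in
Section~\ref{S3}, constants may also depend on a bound for $|\nabla u|$.

\begin{proof}[Proof of Theorem~\ref{est} (i)]
Let $\eta=\frac b2|\nabla u|^2-Au$, where $0<b\le1\le A$ will be fixed below; the
constants $C$ do not depend on them. Let $U(\xi,\xi)e^\eta$ attain its maximum over
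all unit tangent vectors $\xi$ at a vector $e_1$ based at $x_0$, and put
$\lambda_1=U(e_1,e_1)$. Since $\tr U>0$, the largest eigenvalue of $U$ controls
$|U|$. It therefore suffices to bound $\lambda_1$ when $x_0\in M$ and
$\lambda_1\ge1$.

Complete $e_1$ to a frame in which $U(x_0)$ is diagonal, with entries
$\lambda_1\ge\dots\ge\lambda_n$, and extend it by parallel transport along the
geodesics from $x_0$. At $x_0$,
\begin{equation}\label{crit2}
 \nabla_iU_{11}=-\lambda_1\eta_i,\qquad
 0\ge\frac1{\lambda_1}\sum f_i\nabla_{ii}U_{11}-\sum f_i\eta_i^2+L\eta.
\end{equation}
By \eqref{key} and \eqref{bochner},
\begin{equation}\label{eta}
 L\eta\ge\frac b2\sum f_i\lambda_i^2+(A\ve-C)\cF,
 \qquad\text{and}\qquad |\eta_i|\le C(b\lambda_1+A).
\end{equation}
Commuting derivatives, we have $\nabla_{ii}U_{11}\ge\nabla_{11}U_{ii}-C\lambda_1$
and $|\nabla_1U_{1i}-\nabla_iU_{11}|\le C$. The latter implies
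$\frac43(\nabla_1U_{1i})^2\ge\lambda_1^2\eta_i^2-C$.

Let $J=\{i:\lambda_i\le-\lambda_1/2\}$. For $i\notin J$ we have
$\lambda_1-\lambda_i\le\frac32\lambda_1$, and $f_i=f_1$ if $\lambda_i=\lambda_1$.
Differentiating the equation twice and using \eqref{conc}, we get
\[ \begin{aligned}
 \frac1{\lambda_1}\sum f_i\nabla_{ii}U_{11}
 &\ge\frac4{3\lambda_1^2}\sum_{i\notin J}(f_i-f_1)(\nabla_1U_{1i})^2-C\cF\\
 &\ge\sum_{i\notin J}(f_i-f_1)\eta_i^2-C\cF.
 \end{aligned} \]
Thus only $f_1\sum_{i\notin J}\eta_i^2+\sum_{i\in J}f_i\eta_i^2$ is left of the
negative sum in \eqref{crit2}. Since
$\lambda_1^2(f_1+\sum_{i\in J}f_i)\le4\sum f_i\lambda_i^2$, it follows from
\eqref{eta} that
\[ 0\ge\Big[\frac b2-C\Big(b+\frac A{\lambda_1}\Big)^2\Big]\sum f_i\lambda_i^2
   +(A\ve-C)\cF. \]
With this $C\ge1$, take $A=1+C/\ve$ and $b=1/(8C)$. The right side is positive if
$\lambda_1\ge A/b$, so $\lambda_1<A/b$.
\end{proof}

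\section{Second derivatives on the boundary}\label{S3}

Given $x_0\in\partial M$, let $D=\{\rho<r_0\}$ be a half ball in a boundary chart,
where $\rho$ is the coordinate distance to $x_0$. Let $e_1,\dots,e_n$ be a smooth
orthonormal frame on $\bar D$ such that $e_n$ is the inner normal along
$\partial M$. By compactness, $r_0$ and the bounds on the chart and the frame can
be taken independent of $x_0$. In this section $\alpha,\beta$ run from $1$ to
$n-1$, $u_i=e_iu$, and
$\sigma_{\alpha\beta}=\langle\nabla_{e_\alpha}e_\beta,e_n\rangle$. Since $u$
vanishes on $\partial M$, and by \eqref{C0},
\begin{equation}\label{tang}
 U_{\alpha\beta}=\chi_{\alpha\beta}-u_n\sigma_{\alpha\beta},\qquad
 0\le u_n\le C\quad\text{on }\partial M.
\end{equation}
So $|U_{\alpha\beta}|\le C$ there. The other entries are estimated by means of one
lemma.

\begin{lemma}\label{barrier}
Let $X$ be a vector field and $q$ a function on $\bar D$, with $C^2$ norms at most
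$K$. Suppose that $Xu\le q$ on $\bar D\cap\partial M$, with equality at $x_0$. Then
$\nabla^2u(X,e_n)\le C$ at $x_0$, where $C$ depends also on $K$.
\end{lemma}

\begin{proof}
Put
\[ \Lambda=-Lu\ge\ve\cF,\qquad Q=\sum_\alpha F^{ij}U_{i\alpha}U_{j\alpha},
   \qquad S_{il}=F^{ij}U_{jl}. \]
The matrix $S$ is symmetric, because $\{F^{ij}\}$ commutes with $U$. By the
Cauchy-Schwarz inequality for the form $F^{ij}$, we have $S_{i\alpha}^2\le\cF Q$.
By symmetry this bounds every entry of $S$ except $S_{nn}$, which is then
controlled by $\tr S=F^{ij}\chi_{ij}-\Lambda$. Hence
$|S|\le C(\Lambda+\sqrt{\Lambda Q})$. If $Y$ is $X$ or one of the $e_\alpha$, then
\[ L(Yu)=Y^lF^{ij}\nabla_i\nabla_j\nabla_lu+2F^{ij}\nabla_iY^l\,\nabla_{jl}u
   +u_lF^{ij}\nabla_{ij}Y^l, \]
and therefore
\[ |L(Yu)|\le C(\cF+|S|)\le C(\Lambda+\sqrt{\Lambda Q}). \]
Let $P=\sum u_\alpha^2$. Since $|e_i(u_\alpha)-U_{i\alpha}|\le C$,
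\[ LP=2\sum_\alpha F^{ij}e_i(u_\alpha)e_j(u_\alpha)+2\sum_\alpha u_\alpha Lu_\alpha
   \ge Q-C(\Lambda+\sqrt{\Lambda Q}). \]
As $Q-C\sqrt{\Lambda Q}\ge-C^2\Lambda/4$, we conclude that
$L(Xu-q+P)\ge-C\Lambda$.

Now consider
\[ \Psi=Xu-q+P-A_2\rho^2-A_1u. \]
On $\bar D\cap\partial M$ we have $P=u=0$, so $\Psi\le0$ there and $\Psi(x_0)=0$.
Since $u\ge0$, we can fix $A_2$ so that $\Psi\le0$ on $\{\rho=r_0\}$ for every
$A_1\ge0$. Then fix $A_1$ so that $L\Psi\ge(A_1-C-CA_2)\Lambda\ge0$. By the maximum
principle $\Psi\le0$ in $D$, whence $e_n\Psi(x_0)\le0$. The gradients of $P$ and
$\rho^2$ vanish at $x_0$, so $e_n(Xu)\le e_nq+A_1u_n\le C$ at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est} (ii)]
Lemma~\ref{barrier} with $X=\pm e_\alpha$ and $q=0$ gives $|U_{\alpha n}|\le C$ on
$\partial M$. As $\tr U>0$, it remains to bound $U_{nn}$ from above.

For $x\in\partial M$ and $r\in\R$ let
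\[ W_r(x)=\begin{pmatrix}U_{\alpha\beta}(x)&0\\0&r\end{pmatrix}. \]
When $r=U_{nn}(x)$, this is the average of $U(x)$ and its image under the reflection
$e_n\mapsto-e_n$. By concavity, the conditions
\begin{equation}\label{good}
 W_r(x)\in\cA,\qquad F(W_r(x))\ge\psi(x)
\end{equation}
hold for $r=U_{nn}(x)$, and so for all larger $r$. The set of $r$ for which
\eqref{good} holds at every $x\in\partial M$ is thus nonempty. It is closed by
\eqref{closed}, and it is bounded below by $-C$ because $\tr W_r>0$. Let $R$ be its
least element. By minimality, $F(W_R(x_0))=\psi(x_0)$ at some $x_0\in\partial M$.
Since $F(W_r)$ is strictly increasing in $r$, it follows that $R\le U_{nn}(x_0)$.

We claim that $R\le C$, and may assume $R\ge\chi_{nn}(x_0)$. Put
$G^{ij}=F^{ij}(W_R(x_0))$ and $\tau=1+\sum G^{ii}$. The reflection symmetry gives
$G^{\alpha n}=0$. By concavity and \eqref{good}, for $x\in\bar D\cap\partial M$,
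\[ G^{\alpha\beta}\big(U_{\alpha\beta}(x)-U_{\alpha\beta}(x_0)\big)
   \ge F(W_R(x))-F(W_R(x_0))\ge\psi(x)-\psi(x_0). \]
In view of \eqref{tang}, this says that $Xu\le q$ on $\bar D\cap\partial M$, with
equality at $x_0$, where
\[ X=\kappa e_n,\qquad \kappa=\frac{G^{\alpha\beta}\sigma_{\alpha\beta}}\tau,\qquad
   q=\frac{G^{\alpha\beta}(\chi_{\alpha\beta}-U_{\alpha\beta}(x_0))
   -\psi+\psi(x_0)}\tau. \]
The $C^2$ norms of $X$ and $q$ are at most $C$, since $|G^{ij}|\le\tau$ and
$\tau\ge1$. So Lemma~\ref{barrier} gives $\kappa\nabla_{nn}u\le C$ at $x_0$. On the
other hand, \eqref{key0} with $B=W_R(x_0)$ gives, at $x_0$,
\[ \ve\tau\le G^{\alpha\beta}(\chi_{\alpha\beta}-U_{\alpha\beta})
   +G^{nn}(\chi_{nn}-R)\le\tau\kappa u_n. \]
Hence $\kappa(x_0)\ge\ve/C$ by \eqref{tang}, and $R\le U_{nn}(x_0)\le C$ as claimed.

All the matrices $W_R(x)$, $x\in\partial M$, now lie in the set
$\{B\in\cA:F(B)\ge\psi_*,\ |B|\le C\}$, which is compact by \eqref{closed}. Let
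$E=e_n\otimes e_n$. Since $F(B+E)>F(B)$, there is a $\theta>0$, depending only on
this set and $f$, such that
\[ W_R+E-\theta g\in\cA,\qquad F(W_R+E-\theta g)>F(W_R)\ge\psi
   \quad\text{on }\partial M. \]
If $U_{nn}\ge R+1+\theta^{-1}\sum U_{\alpha n}^2$ at a boundary point, then
$U\ge W_R+E-\theta g$ there by the Cauchy-Schwarz inequality, and so $F(U)>\psi$.
This is impossible. Therefore $U_{nn}\le C$ on $\partial M$.
\end{proof}

\section{Gradient estimates and proofs of Theorem~\ref{main} and
Lemma~\ref{lem-strict}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{est} (iii)]
In this proof the constants $C$ are uniform and independent of $A$, $\delta$ and
$v$. Let $A\ge1$ be a constant to be fixed, and put
\[ \delta=\frac1{32A},\qquad w=u-v+\delta,\qquad p=|\nabla u|. \]
Then $\delta\le w\le2\delta$, and $Lw\le0$ by concavity. Let
$p\,w^{-1/8}e^{-Au}$ attain its maximum at $x_0$. By \eqref{C0},
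\[ \max_{\bM}p\le2e^{A\max h}\,p(x_0), \]
and $p(x_0)\le C$ if $x_0\in\partial M$. So it is enough to exclude the case
\[ x_0\in M,\qquad p(x_0)\ge1+4\max_{\bM}|\nabla v|. \]

In that case choose a frame in which $U(x_0)$ is diagonal, and write
$u_{ij}=\nabla_{ij}u$ and $a_i=\nabla_i\log p$. At $x_0$,
\begin{equation}\label{crit1}
 a_i=\frac1{p^2}\sum_lu_lu_{li}=Au_i+\frac{w_i}{8w}.
\end{equation}
Apply $L$ to $\log p-\frac18\log w-Au$. Using \eqref{bochner}, $Lw\le0$ and
\eqref{key}, we find
\begin{equation}\label{max1}
 0\ge\sum f_i\Big(\frac{u_{ii}^2}{p^2}+\frac{w_i^2}{8w^2}-2a_i^2\Big)+(A\ve-C)\cF.
\end{equation}
Each $a_i$ is controlled by one of the two expressions in \eqref{crit1}. If
$|u_i|\le p/2$ we use the first. Since $u_{li}=-\chi_{li}$ for $l\ne i$,
\[ |a_i|\le\frac{|u_{ii}|}{2p}+C,\qquad\text{so}\qquad
   2a_i^2\le\frac{u_{ii}^2}{p^2}+C. \]
If $|u_i|>p/2$ we use the second. Here $|v_i|\le|u_i|/2$, so $|u_i|\le2|w_i|$ and
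\[ A|u_i|\le\frac{4A\delta|w_i|}w=\frac{|w_i|}{8w},\qquad\text{whence}\qquad
   2a_i^2\le\frac{w_i^2}{8w^2}. \]
Thus \eqref{max1} gives $0\ge(A\ve-C)\cF$, which is false for $A=1+C/\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Uniqueness follows from the comparison principle. The last assertion of the theorem
then follows from the others, applied for every $k$.

For existence, take $\ul u$ as in Lemma~\ref{lem-strict}, and replace $u$ by
$u-\ul u$ and $\chi$ by $\chi+\nabla^2\ul u$. We then have $\varphi=0$,
$\chi\in C^{k,\alpha}$, $\chi\in\cA$ and $F(\chi)>\psi$. For $0\le t\le1$ consider
\[ F(\nabla^2u_t+\chi)=\psi_t:=(1-t)F(\chi)+t\psi\ \text{ in }\bM,\qquad
   u_t=0\ \text{ on }\partial M. \]
Let $I$ be the set of $t$ for which there is an admissible solution
$u_t\in C^{k+2,\alpha}(\bM)$. It contains $0$, with $u_0=0$. It is open in $[0,1]$
by the implicit function theorem, since the Dirichlet problem for $L$ is uniquely
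solvable in H\"older spaces. Hence $T=\sup\{t:[0,t]\subset I\}$ is positive. It
suffices to prove $T\in I$, for then $T=1$ by openness.

For $T/2\le t<T$ we have $\psi_t\ge\psi$ and
$F(\chi)-\psi_t\ge\frac T2\min(F(\chi)-\psi)>0$. So \eqref{strict} holds for all these
$\psi_t$ with a single $\ve$, and the uniform constants in Theorem~\ref{est} can be
taken independent of $t$. If $0<s\le t<T$, then $\psi_s\ge\psi_t$. Also
$\frac stu_t$ is admissible, and by concavity
\[ F\Big(\frac st\nabla^2u_t+\chi\Big)\ge
   \frac st\,\psi_t+\Big(1-\frac st\Big)F(\chi)=\psi_s. \]
The comparison principle gives $\frac stu_t\le u_s\le u_t$. Thus, by \eqref{C0},
\[ 0\le u_t-u_s\le\Big(1-\frac sT\Big)\max_{\bM}h. \]
Fix $s\in[T/2,T)$ so that the right side is at most $\delta$. Theorem~\ref{est} (iii),
with the one function $v=u_s$, bounds $|\nabla u_t|$ independently of $t\in[s,T)$.
Parts (ii) and (i) then bound $|u_t|_{C^2(\bM)}$.

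By \eqref{closed}, the tensors $\nabla^2u_t+\chi$ stay in a compact subset of $\cA$,
on which $F$ is uniformly elliptic. For $C^4$ solutions of a concave, uniformly
elliptic equation with $C^2$ data, a smooth boundary and zero boundary values, the
Evans-Krylov theorem up to the boundary turns a $C^2(\bM)$ bound into a
$C^{2,\gamma}(\bM)$ bound for some $\gamma>0$; see \cite{E,K,CKNS} and
\cite[Chapter 17]{GT}. Schauder estimates then bound $u_t$ in $C^{k+2,\alpha}(\bM)$.
As $t\to T$, a subsequence converges in $C^2$ to a solution
$u_T\in C^{k+2,\alpha}(\bM)$, which is admissible by \eqref{closed}. So $T\in I$.
\end{proof}

It remains to make the subsolution strict. For this we use barriers of the kind that
appear in Hopf's proof of the strong maximum principle.

\begin{proof}[Proof of Lemma~\ref{lem-strict}]
Let $L_0=a^{ij}\nabla_{ij}$, where $a^{ij}=F^{ij}(\nabla^2\ul u+\chi)$ is continuous
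and positive definite on $\bM$. Define
\[ \begin{aligned}
 \cZ&=\{z\in C^2(\bM):z=0\text{ on }\partial M,\ L_0z\ge0\text{ in }\bM\},\\
 \Omega&=\{x\in\bM:L_0z(x)>0\text{ for some }z\in\cZ\}.
 \end{aligned} \]
The set $\Omega$ is open, and we show that it is all of $\bM$. For a smooth function
$\zeta$ with positive part $\zeta_+$, and for $N\ge3$,
\[ L_0(\zeta_+^N)=N\zeta_+^{N-2}\big((N-1)a^{ij}\zeta_i\zeta_j+\zeta L_0\zeta\big). \]
On a compact set where $\nabla\zeta\ne0$, the last factor is positive once $N$ is large.
Taking $\zeta=r-\dist(\cdot,\partial M)$ with $r$ small, we get $\zeta_+^N-r^N\in\cZ$,
and so $\partial M\subset\Omega$.

Next let $x\in M$ lie in the closure of $\Omega$. Choose a small geodesic ball
$B_r(y)\Subset M$ which contains $x$ and has its center $y$ in $\Omega$. Choose
$z\in\cZ$ and $0<r'<r$ with $L_0z>0$ on $\bar B_{r'}(y)$, and let
$\zeta=r^2-\dist(\cdot,y)^2$. For large $N$ we have $L_0(\zeta_+^N)>0$ in
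$B_r(y)\setminus B_{r'}(y)$. For large $K$, the function $\zeta_+^N+Kz$ then belongs to
$\cZ$ and satisfies $L_0(\zeta_+^N+Kz)>0$ in $B_r(y)$. Thus $x\in\Omega$. So $\Omega$ is
closed, and $\Omega=\bM$ by connectedness.

By compactness, some finite sum $z$ of elements of $\cZ$ satisfies $L_0z>0$ on $\bM$.
For small $t>0$ the function $v=\ul u+tz$ is admissible, equals $\varphi$ on
$\partial M$, and satisfies
\[ F(\nabla^2v+\chi)=F(\nabla^2\ul u+\chi)+tL_0z+O(t^2)>\psi\quad\text{in }\bM. \]
Finally, take $v_j\in C^\infty(\bM)$ converging to $v$ in $C^2(\bM)$. Extend
$\varphi-v_j|_{\partial M}$ to a collar of $\partial M$ so that it is constant along
normal geodesics. Multiply it by a fixed cutoff function, supported in the collar and
equal to $1$ on $\partial M$, and add the result to $v_j$. The functions so obtained lie
in $C^{k+2,\alpha}(\bM)$, equal $\varphi$ on $\partial M$, and still converge to $v$ in
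$C^2(\bM)$. For large $j$ they are admissible strict subsolutions.
\end{proof}

\end{document}
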